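\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Geometric fields without the independence property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mm}{\mathbb{M}}
\newcommand{\ba}{{\bar{a}}}
\newcommand{\bb}{{\bar{b}}}
\newcommand{\be}{{\bar{e}}}
\newcommand{\bx}{{\bar{x}}}
\newcommand{\by}{{\bar{y}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

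\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{abstract}
Let $T$ be a complete NIP theory of infinite fields, with extra structure allowed, in which algebraic closure satisfies exchange. We prove that either $T$ is strongly minimal, or its models carry a canonical field topology in which every definable subset of the line has finite boundary and every definable set is a Boolean combination of closed definable sets. Hensel's lemma holds for this topology, and the models of $T$ are large in the sense of Pop. In particular, infinite NIP fields that are very slim or algebraically bounded are large.

The proof of largeness does not need the field to be the home sort: every field of positive dimension interpretable in a geometric NIP structure is large.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $T$ is always a complete theory and $\acl(-)$ is algebraic closure in the sense of model theory. Recall from \cite{HP,gagelman} that $T$ is \emph{geometric} when it has the following two properties:
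\begin{enumerate}
\item $\acl(-)$ is a pregeometry on every model.
\item The quantifier $\exists^\infty$ is eliminated.
\end{enumerate}
For theories of fields, Johnson and Ye showed that (1) implies (2) \cite[Theorem~2.5]{JY-note}. A field $K$ is \emph{large} \cite{pop96} if every smooth curve over $K$ with a $K$-point has infinitely many $K$-points.

The familiar infinite geometric fields (algebraically closed, real closed, $p$-adically closed, pseudofinite) are all large. This is not automatic: some of the curve-excluding fields of \cite{JY-cxf} are geometric and not large. Those examples have the independence property. At the other extreme, Fornasiero, Kaplan and Matthews \cite{FKM} proved that a stable geometric theory of infinite fields is strongly minimal. Here we treat the NIP case.

We show that NIP and exchange together produce a tame topology, although none is assumed. Let $K$ be an infinite geometric NIP field, in any language, and suppose it is not strongly minimal. Then there is a unique non-discrete Hausdorff field topology, with a basis of definable neighborhoods, in which every definable subset of $K$ has finite boundary (Theorem~\ref{thm:tame}). Definable functions are continuous at generic points, and definable sets are Boolean combinations of closed definable sets. The topology satisfies Hensel's lemma, so $K$ is large. More generally, every field of positive dimension interpretable in a geometric NIP structure is large (Theorem~\ref{thm:large}). As an application, a model complete infinite NIP field is geometric if and only if it is large, if and only if it is very slim (Corollary~\ref{cor:mc}).

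These results should be compared with Shelah's conjecture, which says that an infinite NIP field is separably closed, real closed, or henselian (see \cite{AJ}). The conjecture would make every infinite NIP field large. Johnson proved it in finite dp-rank \cite{dpfinite6}, and there is recent progress for stable fields \cite{JY-strong,CFTY}. Geometric NIP fields can have infinite dp-rank, as the valued Hahn field $\mathbb{C}((\bigoplus_\omega \mathbb{Z}))$ shows. We do not prove the conjecture for them: our method yields a henselian local ring, which need not be a valuation ring a priori. Johnson also proved that infinite fields definable in t-minimal theories are large \cite{tmin}. In that theorem a tame topology is the hypothesis, while here it is a conclusion.

The construction of the topology follows Johnson's work on dp-minimal and dp-finite fields \cite{canonical,dpfinite1}. The definition of infinitesimals, the words ``heavy'' and ``light'', and the argument in the first case of Lemma~\ref{lem:flip} come from there. Two further arguments take the place of a bound on dp-rank. Proposition~\ref{prop:interior} finds interior points by combining failures of continuity at different scales. Section~\ref{sec:hensel} derives Hensel's lemma by applying NIP to the map $x \mapsto x^2-x$ in a varying finite algebra. Once interior points are available, the deduction of generic continuity and of the frontier inequality follows the usual pattern of tame topology, as in \cite{SW}.

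\section{Infinitesimals from the exchange property} \label{sec:inf}

Until Section~\ref{sec:fields}, $T$ is an arbitrary geometric NIP theory with monster model $\Mm$. We work in $\Mm^\eq$, so ``definable'' includes ``interpretable'', and parameters are allowed. The letters $A, B$ denote small sets, and $M, M'$ denote small models. Gagelman extended the dimension given by $\acl(-)$ to imaginaries. We need only the following properties; see \cite[Section~3]{gagelman} and \cite[Section~2]{admissible}.

\begin{fact} \label{fact:dim}
Let $a,b$ be finite tuples and $A \subseteq B$.
\begin{enumerate}
\item $\dim(a/A)$ is a natural number, invariant under automorphisms. It is $0$ if $a \in \acl(A)$, and $\dim(a/B) \le \dim(a/A)$.
\item $\dim(ab/A) = \dim(a/Ab) + \dim(b/A)$.
\item There is $a' \equiv_A a$ with $\dim(a'/B) = \dim(a/A)$.
\item For $A$-definable $X$, the number $\dim(X) = \max\{\dim(x/A) : x \in X\}$ does not depend on $A$. The tuple $a$ lies in an $A$-definable set of dimension $\dim(a/A)$.
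\item Dimension is definable in families.
\end{enumerate}
\end{fact}

Fix a definable field $K$ with $d = \dim(K) > 0$, and add the parameters defining it to the language. A definable set $X \subseteq K^n$ is \emph{heavy} if $\dim(X) = nd$, and \emph{light} otherwise. A tuple $\ba \in K^n$ is \emph{generic over $A$} if $\dim(\ba/A) = nd$. An infinite sequence in $K$ is generic if its finite subtuples are. If no base is mentioned, it is $\varnothing$.

\begin{remark} \label{rem:generic}
We use the following consequences of Fact~\ref{fact:dim} freely.
\begin{enumerate}
\item A tuple is generic over $A$ if and only if it lies in no light $A$-definable set. A small downward directed family of heavy sets has a common point that is generic over any given small set.
\item If $\ba,\bb \in K^n$ are interalgebraic over $A$ and one is generic over $A$, then so is the other. If $\be$ is generic over $Ab$, then $\dim(b/A\be) = \dim(b/A)$.
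\item \label{weight} Let $(a_1,\ldots,a_k)$ be generic over $A$, and let $c$ be a finite tuple over which no $a_i$ is generic, that is, $\dim(a_i/Ac)<d$ for all $i$. Then $kd \le k(d-1) + \dim(c/A)$, so $k \le \dim(c/A)$. In particular, a light subset of $K$ contains only finitely many terms of a generic sequence.
\end{enumerate}
\end{remark}

We also need honest definitions.

\begin{fact}[{Chernikov--Simon \cite[Section~1]{CS}}] \label{fact:honest}
Let $X$ be definable, with parameters anywhere in $\Mm$, and let $E = X \cap M$. There is a formula $\theta(x,z)$ such that for every finite $E_0 \subseteq E$, some $c \in M$ satisfies $E_0 \subseteq \theta(M,c) \subseteq E$.
\end{fact}

\begin{lemma} \label{lem:trace}
Let $X \subseteq K$ be definable, and let $E = X \cap K(M)$. Suppose that $E$ is not contained in a light $M$-definable set. Then
\begin{enumerate}
\item $X$ is heavy.
\item $E \supseteq Y(M)$ for some heavy $M$-definable set $Y$.
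\end{enumerate}
In particular, if $Y \subseteq K$ is heavy and $M$-definable, then every definable set containing $Y(M)$ is heavy.
\end{lemma}
\begin{proof}
First, $E^n$ is not contained in any light $M$-definable set $Z \subseteq K^n$. Indeed, the set of $a \in K$ such that the fiber $Z_a \subseteq K^{n-1}$ is heavy is light and $M$-definable. Choose $a \in E$ outside this set, and apply induction to $Z_a$.

Now let $\{Y_s\}_{s \in S}$ be an $M$-definable family of light subsets of $K$, and take $n > \dim(S)$. By Remark~\ref{rem:generic}(\ref{weight}), the set of $n$-tuples whose coordinates all lie in a single $Y_s$ is light. So some finite subset of $E$ is contained in no $Y_s$. It follows that $X$ belongs to no such family, which proves (1). Applying the same observation to the light members of the family $\{K \cap \theta(\Mm,c)\}_c$ from Fact~\ref{fact:honest} proves (2). The last sentence follows from (1) and $M \preceq \Mm$.
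\end{proof}

\begin{definition}
For a heavy set $X \subseteq K$, let
\[ \Delta(X) = \{\epsilon \in K : X \cap (X - \epsilon) \text{ is heavy}\}. \]
A \emph{neighborhood} is a definable subset of $K$ containing some $\Delta(X)$. The set $I_M$ of \emph{$M$-infinitesimals} is the intersection of the $\Delta(X)$, as $X$ ranges over the heavy $M$-definable sets.
\end{definition}

The sets $\Delta(X)$ are definable, uniformly in $X$, by Fact~\ref{fact:dim}(5). So a first-order condition over $M$ that is satisfied by some $\Delta(X)$ is satisfied by one with $X$ defined over $M$. We refer to this as \emph{elementarity}. For example, every $M$-definable neighborhood contains $I_M$. Note also that $I_{M'} \subseteq I_M$ when $M \preceq M'$.

\begin{lemma} \label{lem:filter}
If $X, Y \subseteq K$ are heavy and $M$-definable, then $X \cap (Y - \delta)$ is heavy for some $\delta \in K(M)$. Neighborhoods are heavy, and are closed under finite intersections. Consequently $I_M^n$ has points that are generic over any given small set.
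\end{lemma}
\begin{proof}
Take $(x,y) \in X \times Y$ generic over $M$, and put $\delta = y-x$. Then $(x,\delta)$ is generic over $M$, and $x \in X \cap (Y-\delta)$, so this intersection is heavy. Thus the $M$-definable set of all $\delta$ with $X \cap (Y-\delta)$ heavy is itself heavy, and has a point in $M$. The case $X=Y$ shows that $\Delta(X)$ is heavy. If $Z = X \cap (Y-\delta)$ is heavy, then $\Delta(Z) \subseteq \Delta(X) \cap \Delta(Y)$.
\end{proof}

Say that $\epsilon$ \emph{flips} $a$ (with respect to $X$) if exactly one of $a$ and $a+\epsilon$ lies in $X$.

\begin{lemma} \label{lem:flip}
Let $\epsilon \in I_M$, and let $X \subseteq K$ be definable with parameters anywhere in $\Mm$. Then the points of $K(M)$ flipped by $\epsilon$ lie in a light $M$-definable set. In particular, $\epsilon$ flips only finitely many terms of any generic sequence in $K(M)$.
\end{lemma}
\begin{proof}
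Suppose not. After possibly replacing $X$ with its complement, Lemma~\ref{lem:trace} gives a heavy $M$-definable set $Y$ such that $a \in X$ and $a + \epsilon \notin X$ for all $a \in Y(M)$. Write $X = \varphi(K,c)$. Choose models $M = M_0 \preceq M_1 \preceq \cdots$ and tuples $(\epsilon_i,c_i) \in M_{i+1}$ such that $\tp(\epsilon_i c_i/M_i)$ is an heir of $\tp(\epsilon c/M)$. Put $X_i = \varphi(K,c_i)$. By the heir property and the definability of dimension, $\epsilon_i \in I_{M_i}$, and
\begin{equation} \label{eq:displace}
a \in X_i \quad\text{and}\quad a + \epsilon_i \notin X_i \qquad \text{for all } a \in Y(M_i).
\end{equation}

First suppose $c \in M$. Then $X_i = X$ for all $i$, and $Y \subseteq X$. For $\alpha \in \{0,1\}^n$, consider the $M_n$-definable set
\[ Y_\alpha = \{y \in Y : \text{for all } i<n, \ y + \epsilon_i \in X \iff \alpha_i = 1\}. \]
Suppose $Y_\alpha$ is heavy. Then $Y_{\alpha 0}$ is heavy, because it contains $Y_\alpha(M_n)$ by (\ref{eq:displace}). Also $Y_{\alpha 1}$ is heavy, because it contains $Y_\alpha \cap (Y_\alpha - \epsilon_n)$ and $\epsilon_n \in I_{M_n}$. By induction every $Y_\alpha$ is non-empty, so the formula $x+y \in X$ has the independence property. This proves the lemma whenever the set is defined over the model in question.

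In general, put instead
\[ Y_\alpha = \{y \in Y : \text{for all } i<n, \ y \in X_i \iff \alpha_i = 1\}. \]
Suppose $Y_\alpha$ is heavy. Then $Y_{\alpha 1} \supseteq Y_\alpha(M_n)$ is heavy. By the first case, applied to $M_n$, $\epsilon_n$ and $Y_\alpha$, there is a heavy $M_n$-definable set $Z \subseteq Y_\alpha$ with $Z(M_n) + \epsilon_n \subseteq Y_\alpha$. By (\ref{eq:displace}), $Z(M_n) + \epsilon_n \subseteq Y_{\alpha 0}$, so $Y_{\alpha 0}$ is heavy. Hence $\varphi$ has the independence property, a contradiction.
\end{proof}

Say that $K$ has a \emph{unique generic type} if it is not the disjoint union of two heavy sets.

\begin{proposition} \label{prop:group}
The set $I_M$ is a $K(M)$-linear subspace of $K$. Moreover:
\begin{enumerate}
\item If $K$ has a unique generic type, then $K$ is algebraically closed.
\item Otherwise, $I_M \cap K(M) = \{0\}$.
\end{enumerate}
\end{proposition}
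\begin{proof}
Let $\epsilon,\epsilon' \in I_M$, and let $X$ be heavy and $M$-definable. By Lemma~\ref{lem:flip} there is a heavy $M$-definable set $Z$ such that $Z(M)+\epsilon$ and $Z(M)+\epsilon'$ lie in $X$. Then $X \cap (X - (\epsilon-\epsilon'))$ contains $Z(M)+\epsilon'$, so it is heavy. Thus $I_M$ is a group. It is a subspace because $\Delta(aX) = a\Delta(X)$ for $a \ne 0$.

(1) This is a standard argument. By induction on $n$, any two tuples in $K^n$ generic over $A$ have the same type over $A$. The field is perfect, since in characteristic $p$ the set $K^p \setminus \{0\}$ is heavy, and so are its multiplicative cosets. Let $L/K$ be an extension of degree $n$. Identify $L$ with $K^n$, and let $A$ define $L$ and its finitely many subextensions. An element of $L$ generic over $A$ generates $L$. It is interalgebraic with the coefficients of its minimal polynomial, so these are generic over $A$. The coefficients of $\prod_{i=1}^n (t - r_i)$ are also generic over $A$, when $(r_1,\ldots,r_n)$ is. The first polynomial is irreducible and the second splits, so $n=1$.

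(2) By definability of dimension, there is an $M$-definable set $X$ such that $X$ and $K \setminus X$ are heavy. By Lemma~\ref{lem:filter}, some $\delta \in K(M)$ flips every point of a heavy $M$-definable set. Then $\delta \notin I_M$ by Lemma~\ref{lem:flip}. So the $K(M)$-subspace $I_M \cap K(M)$ of $K(M)$ is proper, and hence zero.
\end{proof}

By compactness, for every neighborhood $V$ there is a neighborhood $U$ with $U - U \subseteq V$, and one with $U+U \subseteq V$. Thus the neighborhoods define a group topology on $(K,+)$.

\section{Interiors} \label{sec:int}

Lemma~\ref{lem:flip} says that each infinitesimal flips few points, but these points may depend on the infinitesimal. The goal of this section is to remove that dependence. We begin with a uniform version of the lemma.

\begin{lemma} \label{lem:uniform}
For each formula $\varphi(x,z)$ there is $N$ such that, for every generic $\ba \in K^N$, the following set is a neighborhood:
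\[ W_\varphi(\ba) = \{\epsilon \in K : \text{for every $c$, some $a_i$ is not flipped by $\epsilon$ with respect to } \varphi(K,c)\}. \]
\end{lemma}
\begin{proof}
Call a finite tuple $\ba$ \emph{bad} if every $\Delta(X)$ contains a point outside $W_\varphi(\ba)$. Badness and genericity are type-definable conditions which pass to subtuples. If there are bad generic tuples of every length, then by compactness there is an infinite generic sequence $(a_i)_{i<\omega}$ all of whose finite subtuples are bad. Let $M$ contain the sequence. By compactness again, there are $c$ and $\epsilon \in I_M$ such that $\epsilon$ flips every $a_i$ with respect to $\varphi(K,c)$. This contradicts Lemma~\ref{lem:flip}.
\end{proof}

\begin{lemma} \label{lem:params}
Let $V$ be a neighborhood and $B$ a small set. Then there is a tuple $\be$ from $K$, generic over $B$, and an $\be$-definable neighborhood contained in $V$.
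\end{lemma}
\begin{proof}
Choose a neighborhood $U = \varphi(K,c)$ with $U - U \subseteq V$. Take $N$ as in Lemma~\ref{lem:uniform}, and $\be \in U^N$ generic over $B$. If $\epsilon \in W_\varphi(\be)$, then $e_i + \epsilon \in U$ for some $i$. Therefore $W_\varphi(\be) \subseteq U-U \subseteq V$.
\end{proof}

For definable $X,Y \subseteq K^n$, say that $X$ \emph{almost contains} $Y$ if $Y \setminus X$ is light. Say that a definable set $S \subseteq K$ \emph{clusters} if $S \cap U$ is heavy for every neighborhood $U$. If $S$ is $M$-definable, then by compactness and elementarity, $S$ clusters if and only if it contains an element of $I_M$ that is generic over $M$.

\begin{proposition} \label{prop:interior}
Let $X \subseteq K$ be $A$-definable, and let $a \in X$ be generic over $A$. Then $X$ almost contains $a+U$ for some neighborhood $U$.
\end{proposition}
\begin{proof}
All flips are taken with respect to $X$. Call a tuple \emph{movable} if the set of $\epsilon$ flipping all its coordinates clusters. This property is invariant under automorphisms fixing $A$. Suppose the proposition fails, which means that $a$ is movable. We will construct movable tuples of every length that are generic over $A$, contradicting Lemma~\ref{lem:uniform}.

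\begin{claim}
If $z \equiv_A a$ and $\by$ is generic over $Az$, then the set of $\delta$ that flip $z$ and flip no coordinate of $\by$ clusters.
\end{claim}

To see this, take realizations $\by^0,\by^1,\ldots$ of $\tp(\by/Az)$ whose concatenation is generic over $Az$. Take a model $M'$ containing $Az$ and all the $\by^j$. As $z$ is movable, it is flipped by some $\delta \in I_{M'}$ generic over $M'$. By Lemma~\ref{lem:flip}, there is $j$ such that $\delta$ flips no coordinate of $\by^j$. So the claim holds for $\by^j$, and hence for its conjugate $\by$.

Now let $\ba = (a_1,\ldots,a_n)$ be movable and generic over $A$. Put $\kappa = (|T|+|A|)^+$. Let $(b_j)_{j<\kappa}$ be a sequence of realizations of $\tp(a/A)$ which is generic over $A\ba$. Let $M$ contain $A\ba$ and this sequence. Choose $\epsilon \in I_M$, generic over $M$, flipping every $a_i$.

With respect to any given $A$-definable set, $\epsilon$ flips only finitely many $b_j$, by Lemma~\ref{lem:flip}. There are fewer than $\kappa$ such sets, so some $b = b_j$ satisfies $b + \epsilon \equiv_A b$. Put
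\[ y_i = a_i + \epsilon, \qquad z = b + \epsilon. \]
The tuple $(\ba,b,\epsilon)$ is generic over $A$, and therefore so is $(\by,z,\epsilon)$. Thus the claim applies to $\by$ and $z$. Take $M' \succeq M$ containing $\epsilon$. The claim gives $\delta \in I_{M'}$, generic over $M'$, which flips $z$ and flips no $y_i$.

The sum $\epsilon+\delta$ lies in $I_M$ and is generic over $M$. It flips $a_i$, because $\epsilon$ flips $a_i$ and $\delta$ does not flip $a_i+\epsilon$. It flips $b$, because $\epsilon$ does not flip $b$ and $\delta$ flips $b+\epsilon$. So $(\ba,b)$ is movable and generic over $A$, as required.
\end{proof}

A \emph{box} around $\ba \in K^n$ is a set $\ba + U^n$, where $U$ is a neighborhood. Boxes are heavy.

\begin{theorem} \label{thm:box}
Let $\ba \in K^n$ be generic over $A$.
\begin{enumerate}
\item If $X \subseteq K^n$ is $A$-definable and $\ba \in X$, then $X$ almost contains a box around $\ba$.
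\item If $f : K^n \to K$ is $A$-definable and $V$ is a neighborhood, then $f^{-1}(f(\ba)+V)$ almost contains a box around $\ba$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Use induction on $n$, the case $n=1$ being Proposition~\ref{prop:interior}. Write $\ba = (\ba',a_n)$. Since $a_n$ is generic over $A\ba'$, the fiber $X_{\ba'}$ almost contains $a_n + V$ for some neighborhood $V$. By Lemma~\ref{lem:params}, we may assume that $V$ is defined over a tuple $\be$ generic over $A\ba$. Then $\ba'$ is generic over $A\be a_n$, and it lies in the $A\be a_n$-definable set
\[ \{\bx \in K^{n-1} : X_{\bx} \text{ almost contains } a_n+V\}. \]
By induction, this set almost contains a box $\ba' + U^{n-1}$. By additivity of dimension, $X$ almost contains $\ba + (U \cap V)^n$.

(2) Choose a neighborhood $W$ with $W - W \subseteq V$, defined over a tuple $\be$ generic over $A\ba$. Choose $b \in f(\ba) - W$ generic over $A\ba\be$. Then $\ba$ is generic over $A\be b$ and lies in $f^{-1}(b+W)$. Apply (1), noting that $b + W \subseteq f(\ba)+V$.
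\end{proof}

\begin{corollary} \label{cor:ring}
Suppose $K$ does not have a unique generic type. Then $R_M = K(M) + I_M$ is a local ring with maximal ideal $I_M \ne 0$, residue field $K(M)$, and fraction field $K$. The $M$-definable neighborhoods form a basis at $0$ for a non-discrete Hausdorff field topology on $K(M)$.
\end{corollary}
\begin{proof}
We show that
\begin{equation} \label{eq:ring}
I_M \cdot I_M \subseteq I_M \qquad\text{and}\qquad (1+I_M)^{-1} \subseteq 1 + I_M.
\end{equation}
Note that $-1 \notin I_M$, by Proposition~\ref{prop:group}. By compactness, (\ref{eq:ring}) says that for every $M$-definable neighborhood $V$ there is a neighborhood $U$ with $U \cdot U \subseteq V$ and $(1+U)^{-1} \subseteq 1+V$. By elementarity we may therefore enlarge $M$, and assume that it contains a generic pair $(a,b) \in K^2$.

Let $(\epsilon,\epsilon') \in I_M^2$ be generic over $M$. By Theorem~\ref{thm:box}(2) and elementarity,
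\[ (a+\epsilon)(b+\epsilon') - ab \in I_M \qquad\text{and}\qquad (a+a\epsilon)^{-1} - a^{-1} \in I_M. \]
As $I_M$ is a $K(M)$-subspace, it follows that $\epsilon\epsilon' \in I_M$ and $(1+\epsilon)^{-1} \in 1+I_M$.

Now let $\epsilon,\epsilon' \in I_M$ be arbitrary, and take $(\eta,\eta') \in I_M^2$ generic over $M\epsilon\epsilon'$. Expanding $((\epsilon+\eta)-\eta)((\epsilon'+\eta')-\eta')$ writes $\epsilon\epsilon'$ as a signed sum of four products of generic pairs. So $\epsilon\epsilon' \in I_M$. Next, $(1+\epsilon)(1+\eta)$ lies in $1+I_M$ and is generic over $M$, so its inverse lies in $1+I_M$. Multiplying this inverse by $1+\eta$ gives $(1+\epsilon)^{-1} \in 1+I_M$. This proves (\ref{eq:ring}).

Finally, given $x \in K$, take $M' \succeq M$ containing $x$ and a non-zero $\epsilon \in I_{M'}$. Then $\epsilon$ and $x\epsilon$ lie in $I_M$, so $x$ is in the fraction field of $R_M$. The other assertions follow from (\ref{eq:ring}), Lemma~\ref{lem:filter} and Proposition~\ref{prop:group}, by compactness.
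\end{proof}

We call this the \emph{canonical topology}. The same definition gives a field topology on $K = K(\Mm)$.

\section{Hensel's lemma} \label{sec:hensel}

Theorem~\ref{thm:box} gives a box that depends on the set $X$. To prove Hensel's lemma we need boxes that work across a whole family, and NIP provides them.

\begin{lemma} \label{lem:boxes}
Let $Y \subseteq K^n$ be heavy, and let $\{X_c\}$ be a definable family of subsets of $K^n$. There are boxes $V_1,\ldots,V_r$, each almost contained in $Y$, such that for every $c$ there is $i$ for which $V_i \cap X_c$ or $V_i \setminus X_c$ is light.
\end{lemma}
\begin{proof}
By NIP there is a largest $m \ge 0$ for which some $X_{c_1},\ldots,X_{c_m}$ cut $Y$ into $2^m$ heavy pieces. By Theorem~\ref{thm:box}, each piece almost contains a box. If some $X_c$ cut each of these boxes into two heavy parts, then $m$ would not be maximal.
\end{proof}

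In any commutative ring, write $\wp(x) = x^2-x$. We will use the identities
\begin{equation} \label{eq:wp}
\wp\bigl(y + (1-2y)z\bigr) = \wp(y) + (1-2y)^2\wp(z), \qquad (1-2y)^2 = 1+4\wp(y).
\end{equation}

\begin{lemma} \label{lem:wp}
Suppose $K$ does not have a unique generic type. Let $f \in R_M[t]$ be monic of degree $n \ge 1$, and put $\cA = R_M[t]/(f)$ and $\cI = I_M\cA$. Then every $w \in \cI$ is of the form $\wp(z)$ with $z \in \cI$.
\end{lemma}
\begin{proof}
Identify a monic polynomial $g \in K[t]$ of degree $n$ with its tuple of coefficients in $K^n$. Identify the algebra $K[t]/(g)$ with $K^n$ using the basis $1,t,\ldots,t^{n-1}$, and let $\wp_g : K^n \to K^n$ be the map $\wp$ of this algebra. Then $\cA = R_M^n$ and $\cI = I_M^n$. Let $f_0 \in K(M)[t]$ be the reduction of $f$ modulo $I_M$.

Fix an $M$-definable neighborhood $U'$. By compactness, it suffices to find $z \in (U')^n$ with $\wp_f(z) = w$.

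For $g \in f_0 + I_M^n$, the algebra $R_M[t]/(g)$ is finite over the local ring $R_M$, so its elements congruent to $1$ modulo $I_M$ are units. By compactness there is therefore an $M$-definable neighborhood $U$ with the following property: if $g \in f_0 + U^n$ and $x,y \in U^n$, then in $K[t]/(g)$,
\begin{equation} \label{eq:U}
1-2y \text{ is a unit} \qquad\text{and}\qquad (x-y)/(1-2y) \in (U')^n.
\end{equation}
For such $g$, the map $\wp_g$ is finite-to-one on $U^n$. Indeed, if $\wp_g(x) = \wp_g(y)$, then $(x-y)/(1-2y)$ is idempotent by (\ref{eq:wp}), and $K[t]/(g)$ has finitely many idempotents.

Choose an $M$-definable neighborhood $U_1$ with $U_1+U_1 \subseteq U$. Apply Lemma~\ref{lem:boxes} to the heavy set $Y = \wp_{f_0}(U_1^n)$ and the family $X_g = \wp_g(U^n)$. By elementarity, the resulting boxes can be taken $M$-definable. One of them, say $V = v_0 + W^n$ with $v_0$ and $W$ over $M$, is such that $V \cap X_f$ or $V \setminus X_f$ is light.

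Choose an $M$-definable neighborhood $W_1$ with $W_1+W_1 \subseteq W$. The heavy set $v_0+W_1^n$ is almost contained in $Y$, so it meets $Y$. Hence there is $y_0 \in U_1(M)^n$ with
\[ \wp_{f_0}(y_0) + I_M^n \subseteq V. \]
Take $y \in y_0 + I_M^n$ generic over $Mfw$. Then $y \in U^n$. Reducing modulo $I_M$ shows that $\wp_f(y) \in \wp_{f_0}(y_0) + I_M^n$, so $\wp_f(y) \in V \cap X_f$. Moreover $\wp_f(y)$ is generic over $Mfw$, since $\wp_f$ is finite-to-one on $U^n$. Thus $V \cap X_f$ is heavy, and so $V \setminus X_f$ is light.

Now compute in $\cA$, and put
\[ u = \wp_f(y) + (1-2y)^2 w = (1+4w)\wp_f(y) + w. \]
By the first expression, $u \in \wp_{f_0}(y_0) + I_M^n \subseteq V$. By the second, $u$ is generic over $Mfw$, because $1+4w$ is a unit. Therefore $u \in X_f$, that is, $u = \wp_f(x)$ for some $x \in U^n$. By (\ref{eq:wp}) and (\ref{eq:U}), the element $z = (x-y)/(1-2y)$ of $K[t]/(f)$ lies in $(U')^n$ and satisfies $\wp_f(z) = w$.
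\end{proof}

A non-discrete Hausdorff field topology is \emph{gt-henselian} \cite{DWY} if for every $n \geq 0$ and every neighborhood $V$ of $0$, there is a neighborhood $U$ of $0$ such that
\[ t^{n+2} + t^{n+1} + c_nt^n + \cdots + c_0 \]
has a root in $-1+V$ whenever $c_0,\ldots,c_n \in U$.

\begin{fact}[Pop \cite{pop96,pop10}] \label{fact:pop}
The fraction field of a henselian local domain with non-zero maximal ideal is large. Largeness is preserved under elementary equivalence.
\end{fact}

\begin{theorem} \label{thm:large}
Let $K$ be a field of positive dimension interpretable in a geometric NIP structure. Then $K$ is large. More precisely, either $K$ has a unique generic type and is algebraically closed, or the rings $R_M$ are henselian and the canonical topology is gt-henselian.
\end{theorem}
\begin{proof}
We may pass to a monster model. Algebraically closed fields are large, so by Proposition~\ref{prop:group} we may assume that $K$ does not have a unique generic type. Let $f \in R_M[t]$ be monic, and suppose its reduction $f_0$ has a simple root $r_0 \in K(M)$. Write $f_0 = (t-r_0)h$, and let $e_0$ be the image of $h/h(r_0)$ in $\cA = R_M[t]/(f)$. Modulo $\cI = I_M\cA$, the element $e_0$ is the idempotent of $K(M)[t]/(f_0)$ corresponding to the factor $t-r_0$.

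Thus $\wp(e_0) \in \cI$, and $(1-2e_0)^2 = 1+4\wp(e_0)$ is a unit. Lemma~\ref{lem:wp} gives $z \in \cI$ with $\wp(z) = -\wp(e_0)/(1-2e_0)^2$. By (\ref{eq:wp}), $e = e_0 + (1-2e_0)z$ is an idempotent congruent to $e_0$. The module $e\cA$ is a direct summand of a finite free module over a local ring, so it is free. Its reduction has dimension $1$, so its rank is $1$. Multiplication by $t$ acts on it by a scalar $r \in R_M$. Then $f(r) = 0$ and $r \in r_0 + I_M$.

So $R_M$ is henselian, and $K$ is large by Corollary~\ref{cor:ring} and Fact~\ref{fact:pop}. Taking $f_0 = t^{n+2}+t^{n+1}$ and $r_0 = -1$, compactness shows that the canonical topology is gt-henselian.
\end{proof}

\begin{remark}
Geometricity entered only through Fact~\ref{fact:dim}. Theorems~\ref{thm:box} and \ref{thm:large} therefore hold for a field of positive dimension in any NIP structure whose tuples carry a dimension with those five properties, even if infinite sets of dimension $0$ are present in the home sort.
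\end{remark}

\begin{remark}
Zero-dimensional fields are a different matter. If $k$ is any NIP field of characteristic $0$, then the valued field $k((t))$ is NIP \cite{delon} and geometric \cite{vdD}, and its residue field $k$ has dimension $0$. So extending Theorem~\ref{thm:large} to infinite fields of dimension $0$ would amount to a statement about all infinite NIP fields of characteristic $0$.
\end{remark}

\section{Geometric theories of fields} \label{sec:fields}

When the field is the home sort, the light subsets of $K$ are finite, and the results of Section~\ref{sec:int} hold without exceptional sets.

\begin{theorem} \label{thm:tame}
Let $T$ be a complete NIP theory of infinite fields, in any language extending the language of rings, such that $\acl(-)$ satisfies exchange. Then every $K \models T$ is large. If $T$ is not strongly minimal, then $K$ has a unique non-discrete Hausdorff field topology such that $0$ has a basis of definable neighborhoods and every definable subset of $K$ has finite boundary. Moreover:
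\begin{enumerate}
\item The topology is gt-henselian.
\item Every definable subset of $K^n$ is a Boolean combination of closed definable sets.
\item In the monster model, an $A$-definable function $K^n \to K$ is continuous at every point generic over $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem~2.5]{JY-note}, $T$ is geometric, so the previous sections apply with $d=1$. Having a unique generic type now means being strongly minimal. Largeness and (1) follow from Theorem~\ref{thm:large}. Assume that $T$ is not strongly minimal, and use the canonical topology. We work in the monster model. The assertions about finite boundaries and closed sets descend to any model containing the parameters, by elementarity.

In Proposition~\ref{prop:interior}, the set $(a+U) \setminus X$ is finite and omits $a$. As the topology is Hausdorff, we can shrink $U$ so that $a+U \subseteq X$. The proof of Theorem~\ref{thm:box} now goes through with ``contains'' in place of ``almost contains''. This gives (3), and shows that
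\begin{equation} \label{eq:exact}
\text{a tuple generic over $A$ is interior to every $A$-definable set containing it.}
\end{equation}

Next let $X \subseteq K^n$ be non-empty and $A$-definable. We claim that $\overline{X} \setminus X$ is contained in an $A$-definable set of dimension less than $\dim(X)$, where the empty set has dimension $-\infty$. The closure $\overline{X}$ is type-definable over $A$. So by compactness it suffices to show that if $\ba \notin X$ and $r = \dim(\ba/A) \ge \dim(X)$, then $\ba \notin \overline{X}$.

After permuting coordinates, write $\ba = (\ba',\bb)$ with $\ba' \in K^r$ generic over $A$. The fiber $X_{\ba'}$ is finite and omits $\bb$. Choose a neighborhood $W$ such that $\bb + (W-W)^{n-r}$ is disjoint from this fiber. By Lemma~\ref{lem:params}, we can take $W$ to be defined over a tuple $\be$ generic over $A\ba$. Choose a neighborhood $W_1$ with $W_1+W_1 \subseteq W$, and a tuple $\bar{s} \in \bb - W_1^{n-r}$ generic over $A\ba\be$. The box $C = \bar{s} + W^{n-r}$ contains $\bb + W_1^{n-r}$ and is disjoint from $X_{\ba'}$. Since $\ba'$ is generic over $A\be\bar{s}$, (\ref{eq:exact}) shows that $C \cap X_{\bx} = \varnothing$ for all $\bx$ in a box around $\ba'$. Thus $\ba \notin \overline{X}$, proving the claim.

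For $n=1$, the claim applied to $X$ and its complement shows that the boundary of $X$ is finite. For (2), put $X_0 = X$, and as long as $X_i$ is non-empty, choose an $A$-definable set $X_{i+1} \supseteq \overline{X_i} \setminus X_i$ of smaller dimension. Let $Z = X_1 \cup X_2 \cup \cdots$, a finite union. Both $Z$ and $X \cup Z$ are closed, and
\[ X = \bigl((X \cup Z) \setminus Z\bigr) \cup (X \cap Z). \]
As $\dim(X \cap Z) < \dim(X)$, (2) follows by induction on dimension.

For uniqueness, let $\tau$ be any topology as in the statement, on any model of $T$. Every $\tau$-neighborhood of $0$ contains $U-U$ for some infinite definable set $U$, and hence contains $\Delta(U)$. Conversely, an infinite definable set $X$ has a $\tau$-interior point $a$. Choose a definable $\tau$-neighborhood $U$ of $0$ with $a+U+U \subseteq X$. For $\epsilon \in U$, the set $X \cap (X-\epsilon)$ contains the infinite set $a+U$, so $U \subseteq \Delta(X)$. Thus $\tau$ is the canonical topology.
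\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{thm:tame} can be dropped. The non-large fields of \cite{JY-cxf} satisfy exchange. Differentially closed fields of characteristic $0$ are NIP and not strongly minimal, and the field of constants has infinite boundary in every non-discrete Hausdorff field topology. Note also that we do not claim that the basis of neighborhoods can be chosen in a single definable family.
\end{remark}

A field is \emph{very slim} \cite{JK} if $\acl(-)$ coincides with relative field-theoretic algebraic closure in all elementarily equivalent fields. Very slim fields satisfy exchange, and so do algebraically bounded structures in the sense of \cite{vdD}; see \cite[Section~2]{JY-note}.

\begin{corollary}
An infinite NIP field that is very slim or algebraically bounded is large. \qed
\end{corollary}

\begin{corollary} \label{cor:mc}
Let $K$ be an infinite NIP field that is model complete in the language of rings. The following are equivalent:
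\begin{enumerate}
\item $K$ is geometric.
\item $K$ is large.
\item $K$ is very slim.
\end{enumerate}
\end{corollary}
\begin{proof}
(1)$\implies$(2) is Theorem~\ref{thm:tame}. For (2)$\implies$(3), Junker and Koenigsmann \cite{JK} proved that every model complete large field is very slim. (3)$\implies$(1) is \cite[Theorem~2.5]{JY-note}.
\end{proof}

Johnson and Ye asked whether a pure field can be geometric without being algebraically bounded \cite[Section~2]{JY-note}. As they show that very slim fields are algebraically bounded, Corollary~\ref{cor:mc} rules this out for model complete NIP fields.

\begin{question}
Let $K$ be a geometric NIP expansion of the ordered field of real numbers. Must the canonical topology be the order topology? By Theorem~\ref{thm:tame}, this is equivalent to asking whether $K$ must be o-minimal.
\end{question}

\end{document}
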